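# A Short Proof that Nine-Action Path Polymatrix Games are PPAD-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that finding a Nash equilibrium of a polymatrix game on a path is PPAD-complete, even if no player has more than nine actions. This implies both of the hardness theorems for games proved by Deligkas, Fearnley, and Savani, which need twenty actions on trees and four hundred on paths. The reduction goes from two-dimensional Sperner to a path, and uses one two-player gadget.

## 1. Introduction

In a *polymatrix game*, the players sit at the vertices of a graph and each edge carries a two-player game. A player uses one strategy against all of their neighbours, and collects the total of the resulting payoffs. In a *Nash equilibrium*, no player gains by changing strategy alone.

Finding an equilibrium is PPAD-hard on general graphs, even with a constant number of actions [DGP, CDT]. Acyclic graphs long looked more promising. Elkind, Goldberg, and Goldberg [EGG] solved two-action games on paths in polynomial time, and constant-action games on trees have approximation schemes [BLP, OI]. Deligkas, Fearnley, and Savani [DFS] then proved that the exact problem is PPAD-hard on trees of pathwidth one with twenty actions, and on paths with four hundred actions.

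Their proof has several stages. They turn a discrete Brouwer instance into a continuous map, and implement the map in constant width using a library of routines for packed bits. They add wires that return the output to the input, and simulate the result on a caterpillar, using four gate gadgets and extra players that force mixing. Finally, they merge players to obtain a path.

**Our contribution.** We give a shorter proof, which shows hardness on paths with nine actions (Theorem 4.3). A path is a tree of pathwidth one, so both of the theorems above follow. The hardness proof relies on one external result, the PPAD-hardness of two-dimensional Sperner [CD]. The simplification comes from three changes.

- *One gadget does all of the simulation.* Two adjacent players compute a whole layer of a program from left to right. The probabilities that keep this computation in equilibrium also carry a message from right to left. So we need no return wires, mixing players, or merging step.
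- *A Boolean circuit is evaluated without random access to stored bits.* Each gate adds its value to the base-three digits of the gates that use it. Only the leading digit is ever read.
- *Colours are counted.* The two ends of the path compare three counters, and Sperner's boundary condition finishes the argument. No displacement vectors or thickened boundaries are needed.

The paper [DFS] also proves an inapproximability result for two-dimensional fixed points. We neither use nor reprove that result.

**Related work.** The closest work is [DFS], and we are not aware of another proof of its theorems on games. We keep its overall plan, which is to express a two-dimensional problem as a constant-width computation and to lay that computation out along the graph. That plan builds on Mehta's reduction [Meh]. Storing many bits in one number is an idea of [EGG] that is also used in [DFS]. Extracting bits with continuous gates, and taking several samples to outvote the failures, comes from [DGP, CDT, Meh]. Our gadget is a multi-coordinate relative of the arithmetic gadgets of [DGP], in which an auxiliary player compares a probability with its intended value.

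Our programs are narrow ReLU networks. Digit encodings are a familiar tool for such networks; see [BCCW] for a recent use in NP-hardness proofs. A different connection between ReLU networks and games, through turn-based zero-sum games, appears in [GV].

## 2. Preliminaries

We write $u^+=\max(u,0)$, applied coordinatewise to vectors, and $\Delta$ for the set of probability vectors in $\mathbb R^3$. All input numbers are rationals written in binary.

**Polymatrix games.** Each edge $\{u,v\}$ of the interaction graph has payoff matrices $A^{u,v}$ and $A^{v,u}$. If each player $v$ uses the mixed strategy $\sigma_v$, then the expected payoffs of the actions of $u$ form the vector $\sum_v A^{u,v}\sigma_v$, where $v$ ranges over the neighbours of $u$. The profile is a *Nash equilibrium* if every action played with positive probability has the largest expected payoff for its player. Rational equilibria exist, and finding one is in PPAD [FHHH].

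We will specify the payoff of each action as an affine function of the neighbours' strategies. This does define a polymatrix game, because probabilities sum to one: the function $\alpha+\sum_k\beta_k\sigma_v(k)$ is produced by the matrix row with entries $\alpha+\beta_k$.

**Straight line programs.** A *straight line program* (SLP) of *width* $d\ge3$ is a list of rational matrices $W_1,\dots,W_T$ and rational vectors $a_1,\dots,a_T$. On input $p\in\Delta$ it computes
$$h_0=p,\qquad h_t=(W_th_{t-1}+a_t)^+\in\mathbb R^d\quad(1\le t\le T).$$
The $d$ coordinates are called *registers*, and the first three are the *counters*. We require that, on every input, the counters are strictly positive in each of $h_1,\dots,h_T$. Their final values are denoted by $c_1(p),c_2(p),c_3(p)$.

We write SLPs as sequences of assignments $u\leftarrow E$, where $E$ is affine in the registers. Such a line stores $E^+$ in $u$. It is a single step, since the other registers are non-negative and can be copied. Loops and conditions never depend on register values, and are expanded when the SLP is built.

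**Definition 2.1.** A point $p\in\Delta$ is *stable* for an SLP if $c_1(p)=c_2(p)=c_3(p)$, or if there is an index $i$ with $c_i(p)=\max_jc_j(p)$ and $p_i=0$.

## 3. Hardness of finding a stable point in constant width

In this section we reduce Sperner's problem to finding a stable point of an SLP of width eight.

**Sperner's problem.** Let $N=2^n$ and $V=\{(X,Y)\in\mathbb Z^2:0\le X\le Y\le N\}$. A *cell* is a subset of $V$ that consists of $(X,Y)$, $(X+1,Y+1)$, and one of $(X+1,Y)$ and $(X,Y+1)$. A colouring $\chi:V\to\{1,2,3\}$ is *valid* if it never uses

- colour 1 when $X=0$,
- colour 2 when $X=Y$,
- colour 3 when $Y=N$.

**Theorem 3.1** (Chen and Deng [CD]). *Given $n$ in unary and a Boolean circuit computing a valid colouring, it is PPAD-hard to find a cell containing all three colours.*

The usual presentation of this triangle and its standard triangulation is obtained by using the coordinates $(X,Y-X)$.

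Fix such a circuit. Its inputs are the $n+1$ bits of $X$ and the $n+1$ bits of $Y$. We may assume that every gate is a NAND gate with exactly two incoming wires, possibly from the same source. We may also assume that there are three distinct gates $o_1,o_2,o_3$ such that $o_i$ has value 1 exactly when the colour is $i$. Number the gates $1,\dots,m$ so that every wire between gates leads from a higher number to a lower one.

**Seven samples.** Given $p\in\Delta$, let $x=Np_1$ and $y=N(p_1+p_2)$. For $s=0,\dots,6$ define the sample
$$v_s=\bigl(\lfloor x+s/7\rfloor,\ \lfloor y+s/7\rfloor\bigr).$$
Call a number *safe* if its fractional part is at most $6/7$. The index $s$ is *good* if both $x+s/7$ and $y+s/7$ are safe, and *bad* otherwise.

**Lemma 3.2.** *For every $p\in\Delta$ the following hold.*

1. *Every $v_s$ lies in $V$, and if $\chi(v_s)=i$ then $p_i>0$.*
2. *Any three distinct sample points form a cell.*
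3. *At most two indices are bad.*

*Proof.* The map $u\mapsto\lfloor u+s/7\rfloor$ is monotone and fixes $0$ and $N$. Since $0\le x\le y\le N$, the point $v_s=(X,Y)$ lies in $V$. Moreover, $p_1=0$ gives $X=0$, $p_2=0$ gives $X=Y$, and $p_3=0$ gives $Y=N$. The first claim now follows from the validity of $\chi$.

As $s$ grows, each coordinate of $v_s$ is non-decreasing and rises by at most one in total. Three distinct samples therefore arise by incrementing first one coordinate and then the other, and so they form a cell.

The fractional parts of the seven numbers $x+s/7$ are spaced $1/7$ apart, so at most one of them lies in $(6/7,1)$. The same holds for $y$. ∎

**Conditional subtraction.** We need one macro. It takes a register $u$ and a positive integer $\theta$, and uses a further register $b$.

```
Subtract(u, θ):   b ← 7(θ − u)
                  b ← 1 − b
                  u ← u − θ·b
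```

Since each line takes a positive part, the macro always leaves $b\in[0,1]$. If $u$ is safe, then one of two cases applies.

- If $u\ge\theta$, the macro sets $b=1$ and subtracts $\theta$ from $u$.
- Otherwise $u\le\theta-1/7$, and the macro sets $b=0$ and leaves $u$ unchanged.

In both cases $u$ remains safe.

**The program.** A *node* of the Boolean circuit is an input bit or a gate. We write $(x,j)$ and $(y,j)$ for the input bits of place value $2^j$ in $X$ and $Y$. The *weight* of a node $\nu$ is
$$w(\nu)=\sum_{\text{wires from }\nu\text{ to a gate }g}3^g,$$
where parallel wires are counted separately. The following SLP has eight registers.

```
 1  (c1, c2, c3, x, y, r, z, b) ← (1, 1, 1, N·p1, N·(p1 + p2), 0, 0, 0)
 2  for s = 0, ..., 6:
 3      z ← 0
 4      for u in {x, y}:
 5          r ← u + s/7
 6          for j = n, ..., 0:
 7              Subtract(r, 2^j)
 8              z ← z + w(u,j)·b
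 9      for g = m, ..., 1:
10          Subtract(z, 3^g)
11          Subtract(z, 3^g)
12          z ← z + w(g)·(1 − b)
13          if g = o_i for some i:  c_i ← c_i + (1 − b)
```

It has $O(n+m)$ steps, and its coefficients have $O(n+m)$ bits. The next lemma shows that it counts the colours of the samples, up to a small error.

**Lemma 3.3.** *The counters are at least 1 after every step. If $G_i$ is the number of good indices $s$ with $\chi(v_s)=i$, then*
$$G_i+1\le c_i(p)\le G_i+3.$$

*Proof.* Each counter starts at 1. In each iteration of the outer loop it is updated once, and increases by $1-b\in[0,1]$. There are at most two bad indices. It therefore suffices to show that a good iteration $s$ adds 1 to counter $\chi(v_s)$ and 0 to the others.

The registers $x$ and $y$ never change after line 1, and each iteration overwrites $r$, $z$, and $b$ before using them. So earlier iterations, good or bad, do not affect the amounts added in iteration $s$.

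Let $s$ be good. Line 5 stores a safe number smaller than $2^{n+1}$ in $r$. The calls on line 7 therefore produce the binary digits of its integer part, starting with the most significant. These are the values of the input nodes at $v_s$.

Say that a node is *finished* once line 8 or line 12 has been executed for it in this iteration. Let $D_g\in\{0,1,2\}$ be the number of wires into gate $g$ from finished nodes whose value at $v_s$ is 1. We claim that, each time a node is finished,
$$z=\sum_{g\text{ unfinished}}D_g\,3^g. \tag{1}$$
This holds after line 3, and by the definition of the weights it is preserved by line 8.

Suppose that (1) holds when the loop on line 9 reaches gate $g$. The unfinished gates are $1,\dots,g$, and both sources of $g$ are finished. So $D_g$ is the number of true inputs of $g$. The number $z$ is an integer, and hence safe, and the terms of (1) below $D_g3^g$ sum to less than $3^g$. Lines 10 and 11 therefore remove exactly the term $D_g3^g$, and leave $b=1$ if $D_g=2$ and $b=0$ otherwise. Thus $1-b$ is the value of the NAND gate $g$. All wires from $g$ lead to lower-numbered gates, so line 12 restores (1).

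It follows that line 13 adds the value of $o_i$ to counter $i$, as required. ∎

**Completing the proof.** We can now read a solution of Sperner's problem from any stable point.

**Theorem 3.4.** *It is PPAD-hard to find a rational stable point of an SLP of width eight.*

*Proof.* Let $p$ be stable for the program above, and suppose that some colour $k$ is missing from the samples. Then $c_k(p)\le3$ by Lemma 3.3. There are at least five good indices and they use at most two colours, so some colour occurs at three of them. Hence $\max_jc_j(p)\ge4$, and in particular the counters are not all equal.

Let $i$ be any index attaining the maximum. Lemma 3.3 gives $G_i\ge1$, and so Lemma 3.2 gives $p_i>0$. This contradicts the stability of $p$.

So all three colours occur among the samples. Three samples with different colours form a cell by Lemma 3.2, and we can compute them from $p$ in polynomial time. The result follows from Theorem 3.1. ∎

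## 4. Hardness for path polymatrix games

We now turn an SLP of width $d$ into a path game with at most $d+1$ actions per player. Each step of the SLP is simulated by one copy of the following gadget.

**The gadget.** There are two players $L$ and $R$, each with actions $0,1,\dots,d$. Let $\lambda,\rho\in\mathbb R^d$ list the probabilities with which $L$ and $R$, respectively, play the actions $1,\dots,d$. The gadget has two parameters $f,e\in\mathbb R^d$, and the following payoffs.

| | action $0$ | action $k\ge1$ |
|---|---|---|
| player $L$ | $0$ | $f(k)-\rho(k)$ |
| player $R$ | $0$ | $\lambda(k)-e(k)$ |

The vector $f$ will come from the left neighbour of $L$, and $e$ from the right neighbour of $R$. The next lemma says that each of them is passed to the opposite side.

**Lemma 4.1.** *Suppose that $\sum_kf(k)^+<1$, that $\sum_ke(k)<1$, and that $e(k)>0$ for all $k$. In every equilibrium of the gadget, $\rho=f^+$, and $\lambda(k)=e(k)$ whenever $f(k)>0$.*

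*Proof.* Suppose that $\rho(k)>0$. Then $R$ finds action $k$ at least as good as action $0$, so $\lambda(k)\ge e(k)>0$. In turn, $L$ finds action $k$ at least as good as action $0$, so $\rho(k)\le f(k)$. This shows that $\rho\le f^+$ in every coordinate.

Hence $\sum_k\rho(k)<1$, so $R$ plays action $0$ with positive probability, which forces $\lambda\le e$. Hence $\sum_k\lambda(k)<1$, so $L$ plays action $0$ with positive probability, which forces $\rho\ge f$. Since also $\rho\ge0$, we get $\rho=f^+$.

Finally, if $f(k)>0$ then $\rho(k)>0$, and we have shown both $\lambda(k)\ge e(k)$ and $\lambda(k)\le e(k)$. ∎

**Scaling.** Fix an SLP of width $d$ with $T$ steps. Let $A\ge1$ be an integer that bounds the absolute values of all entries of the $W_t$ and $a_t$. By induction, on any input the entries of $h_t$ are at most $((d+1)A)^t$. So the number $\delta=((d+1)A)^{-(T+1)}$, which has polynomially many bits, satisfies
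$$\delta\sum_kh_t(k)<1\qquad(1\le t\le T). \tag{2}$$

**The polymatrix game.** The interaction graph is the path
$$P\;-\;L_1\;-\;R_1\;-\;L_2\;-\;R_2\;-\;\cdots\;-\;L_T\;-\;R_T\;-\;Q.$$
Players $P$ and $Q$ have actions $1,2,3$, and we denote their strategies by $p$ and $q$. Each pair $L_t,R_t$ is a copy of the gadget, with probability vectors $\lambda_t,\rho_t$. To treat the ends uniformly, put $\rho_0=\delta p$ and $\lambda_{T+1}=(q_1,q_2,q_3,0,\dots,0)\in\mathbb R^d$. The payoffs are as follows.

- The pair $L_t,R_t$ uses the parameters
$$f_t=W_t\rho_{t-1}+\delta a_t,\qquad e_t(k)=\frac{1+\lambda_{t+1}(k)}{d+2}.$$
- Action $i$ of player $Q$ has payoff $\rho_T(i)$.
- Action $i$ of player $P$ has payoff $-\lambda_1(i)$.

Every payoff is affine in the strategies of the player's neighbours. So this is a path polymatrix game, and it can be built in polynomial time.

Informally, $P$ chooses the input of the program, and $Q$ chooses among its largest counters. The choice of $Q$ travels back along the path, and $P$ tries to avoid it.

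**Lemma 4.2.** *In every Nash equilibrium of the game, the strategy $p$ is a stable point of the SLP.*

*Proof.* Fix an equilibrium, and let $h_0,\dots,h_T$ be the computation of the SLP on input $p$. With the other players' strategies held fixed, each pair $L_t,R_t$ is in an equilibrium of its gadget. The entries of $e_t$ are positive and sum to at most $(d+1)/(d+2)$, so the assumptions of Lemma 4.1 on $e$ hold.

We show by induction that $\rho_t=\delta h_t$. This holds for $t=0$ by definition. If it holds for $t-1$, then
$$f_t^+=\delta\,(W_th_{t-1}+a_t)^+=\delta h_t.$$
By (2) we can apply Lemma 4.1, which gives $\rho_t=\delta h_t$.

The counters are positive, so $f_t(i)>0$ for $i=1,2,3$. Lemma 4.1 therefore also gives
$$\lambda_t(i)=\frac{1+\lambda_{t+1}(i)}{d+2}\qquad(i=1,2,3,\ \ 1\le t\le T).$$
Each of these equations applies the same strictly increasing function to the three coordinates. Hence $q_i>q_k$ implies $\lambda_1(i)>\lambda_1(k)$.

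The payoffs of $Q$ are $\delta c_1(p)$, $\delta c_2(p)$, and $\delta c_3(p)$. If they are all equal, then $p$ is stable. Otherwise some action $k$ is not a best response for $Q$, and so $q_k=0$. Choose $i$ with $q_i>0$. Then $c_i(p)$ is a largest counter, and $\lambda_1(i)>\lambda_1(k)$. So $P$ strictly prefers action $k$ to action $i$, which gives $p_i=0$. Again $p$ is stable. ∎

Theorem 3.4 and Lemma 4.2 with $d=8$ give PPAD-hardness. Together with the membership result recalled in Section 2, this proves our main theorem.

**Theorem 4.3.** *Finding a Nash equilibrium of a path polymatrix game is PPAD-complete, even if every player has at most nine actions. In particular, the problem is PPAD-complete on trees of pathwidth one with at most twenty actions, and on paths with at most four hundred actions.*

## 5. Conclusions and Future Work

Exact equilibria of path polymatrix games can be found in polynomial time with two actions [EGG], and are PPAD-hard to find with nine. We leave open the range from three to eight actions, as well as the case of two-action trees. The construction of Section 4 uses only one more action than the width of the program, so any reduction of the width in Theorem 3.4 would immediately narrow the gap for paths.

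## References

[BCCW] O. Bournez, J. Cohen, L. Cohen, and A. Wurm. Fractal gadgets for neural networks: the complexity of the narrow regime. arXiv:2610.06092, 2026.

[BLP] S. Barman, K. Ligett, and G. Piliouras. Approximating Nash equilibria in tree polymatrix games. In *Proc. SAGT*, 2015.

[CD] X. Chen and X. Deng. On the complexity of 2D discrete fixed point problem. *Theoretical Computer Science* 410(44), 2009. Also ECCC TR06-037.

[CDT] X. Chen, X. Deng, and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. *Journal of the ACM* 56(3), 2009.

[DFS] A. Deligkas, J. Fearnley, and R. Savani. Path polymatrix games are PPAD-hard. arXiv:2002.12119. Conference version: Tree polymatrix games are PPAD-hard. In *Proc. ICALP*, 2020.

[DGP] C. Daskalakis, P. W. Goldberg, and C. H. Papadimitriou. The complexity of computing a Nash equilibrium. *SIAM Journal on Computing* 39(1), 2009.

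[EGG] E. Elkind, L. A. Goldberg, and P. W. Goldberg. Nash equilibria in graphical games on trees revisited. In *Proc. EC*, 2006.

[FHHH] A. Filos-Ratsikas, K. A. Hansen, K. Høgh, and A. Hollender. PPAD-membership for problems with exact rational solutions: a general approach via convex optimization. arXiv:2312.01237, 2023.

[GV] S. Gaubert and Y. Vlassopoulos. Relu and softplus neural nets as zero-sum turn-based games. arXiv:2512.20582, 2025.

[Meh] R. Mehta. Constant rank two-player games are PPAD-hard. *SIAM Journal on Computing* 47(5), 2018.

[OI] L. E. Ortiz and M. T. Irfan. Tractable algorithms for approximate Nash equilibria in generalized graphical games with tree structure. In *Proc. AAAI*, 2017.
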